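\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Kirszbraun theorem for Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lipschitz maps from subsets of $\R^m$ to the $n$-th Heisenberg group extend to $\R^m$ with a loss in the Lipschitz constant that is independent of the dimensions, as soon as $n\geq(1+\eps)m$. For the infinite dimensional Heisenberg group, the extension problem from an arbitrary metric space is shown to be equivalent, up to a universal factor, to the one for Hilbert space. No dimension-free bound holds for the jet space Carnot groups of higher step.
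\end{abstract}

\maketitle

\section{Introduction}

Given metric spaces $X$ and $Y$, let $e(X,Y)$ be the infimum of all $C\geq 1$ such that every $L$-Lipschitz map from a subset of $X$ to $Y$ has a $CL$-Lipschitz extension to $X$. Kirszbraun's theorem \cite{k} says that $e(X,Y)=1$ when $X$ and $Y$ are Hilbert spaces. Its strength, compared with extension by partitions of unity, is that the dimension plays no role. A large part of the theory of Lipschitz extensions is the search for further bounds of this kind, see e.g. \cite{jl,ball,ls,npss,ln}. The dimension-free results rely on some form of convexity of the target, such as a linear structure or an upper curvature bound.

Here we consider targets which have no such convexity, namely the jet space Carnot groups $J^k(\R^n)$, and in the first place the Heisenberg groups $J^1(\R^n)$. They carry a left-invariant Riemannian distance $d_0$ and a Carnot-Carath\'eodory distance $d_c$, see Section~\ref{section:prelims}. Rigot and Wenger \cite{rw} proved that $e(\R^m,J^k(\R^n))=\infty$ for both distances when $m>n$, the case of $(J^1(\R^n),d_c)$ being due to Balogh and F\"assler \cite{bf}. After earlier work of Gromov \cite{gromov} and Magnani \cite{magnani}, Wenger and Young \cite{wy} proved that
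\begin{equation}\label{eqn:wy}
 e(\R^m,(J^k(\R^n),d_c))<\infty\qquad\text{when } m\leq n.
\end{equation}
Their extension is built one skeleton at a time, by the method of Lang and Schlichenmaier \cite{lschli}, and the resulting constant depends on the dimension. Thus one knows when extensions exist, but not whether there is a theorem of Kirszbraun type. We show that for Heisenberg groups there is one.

\begin{thm}\label{thm:finite}
For every $\eps>0$ there is a constant $C(\eps)$ with the following property. Let $n\geq(1+\eps)m$, and equip $J^1(\R^n)$ with $d_c$ or with $d_0$. Then every $L$-Lipschitz map from a subset of $\R^m$ to $J^1(\R^n)$ has a $C(\eps)L$-Lipschitz extension to $\R^m$.
\end{thm}

By the non-extension results just quoted, the range of dimensions is optimal up to the factor $1+\eps$. We do not know whether $C(\eps)$ stays bounded as $\eps\to0$.

The obstructions found in \cite{bf,rw} disappear entirely in the infinite dimensional Heisenberg group $J^1(\ell_2)$. In fact, the only obstruction that remains comes from the projection $\pi:J^1(\ell_2)\to\ell_2\oplus\ell_2$ onto the first layer, and this holds for every domain.

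\begin{thm}\label{thm:infinite}
There is a universal constant $C$ with the following property. Let $X$ be a metric space, $A\subset X$, and let $f:A\to(J^1(\ell_2),d_c)$ be $L$-Lipschitz. If $\pi\circ f$ has an $L$-Lipschitz extension to $X$, then $f$ has a $CL$-Lipschitz extension to $X$. Consequently, for every metric space $X$,
\begin{equation*}
 e(X,\ell_2)\leq e(X,(J^1(\ell_2),d_c))\leq C\,e(X,\ell_2).
\end{equation*}
\end{thm}

Every Lipschitz extension theorem for Hilbert space valued maps therefore holds, with the same order of constants, for maps to $J^1(\ell_2)$. We record four instances.

\begin{cor}\label{cor:list}
An $L$-Lipschitz map from $A\subset X$ to $(J^1(\ell_2),d_c)$ has a $CKL$-Lipschitz extension to $X$, where $C$ is universal and
\begin{enumerate}
\item $K=1$ if $X$ is a Hilbert space;
\item $K=\sqrt p$ if $X=L_p$ with $2\leq p<\infty$;
\item $K=\sqrt{\log N}$ if $X$ is arbitrary and $A$ has $N\geq2$ points;
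\item $K=1$ if $X$ is a Heisenberg group of finite or infinite dimension, equipped with $d_c$.
\end{enumerate}
\end{cor}

In particular, partially defined Lipschitz self-maps of $J^1(\ell_2)$ always extend. For $J^1(\R^n)$ with $n$ odd this is false, by a theorem of Balogh, Lang and Pansu \cite{blp}.

The dichotomy between $m\leq n$ and $m>n$ is the same for all $k$. The size of the constants, on the other hand, singles out $k=1$, however large the target is allowed to be.

\begin{thm}\label{thm:higher}
For every $k\geq2$ there is $c_k>0$ such that
\begin{equation*}
 e(\R^m,(J^k(\R^n),d_c))\geq c_k\,m^{1/4}\qquad\text{for all } n>m\geq 1.
\end{equation*}
\end{thm}

Theorems~\ref{thm:finite} and~\ref{thm:infinite} follow from one lifting result, Proposition~\ref{prop:lift}. A point of $J^1(H)$ is an affine function on the Hilbert space $H$ together with a base point. We first extend the base points alone, and then perturb this extension off $A$ so that it becomes injective on balls of radius comparable to the distance to $A$. Each such ball is mapped onto a sheet in $H$. On each sheet we interpolate the affine functions by a $C^{1,1}$ function. The interpolation is canonical and local, so that neighbouring sheets fit together without a partition of unity. This is what keeps the dimension out of the estimates.

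Several ingredients are borrowed. The interpolation uses the convex envelope with which Azagra, Le Gruyer and Mudarra \cite{alm} reproved the $C^{1,1}$ extension theorem of Wells \cite{wells}. In finite dimensions the perturbation is built from Kashin's theorem \cite{kashin}. Almost Euclidean sections were used in a related way by Gromov \cite{gromov2} to immerse tori in balls, and the superposition of scales goes back to Assouad \cite{assouad}. In infinite dimensions the perturbation is given by the coherent states of the Bargmann-Fock representation, see \cite{folland}.

Section~\ref{section:prelims} contains the definitions and some elementary estimates. In Section~\ref{section:main} we prove the lifting result and deduce Theorems~\ref{thm:finite} and~\ref{thm:infinite} and Corollary~\ref{cor:list}. Theorem~\ref{thm:higher} is proved in Section~\ref{section:lower}.

\section{Preliminaries}\label{section:prelims}

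\subsection*{Jet spaces as Carnot groups}

We use the conventions of \cite{warhurst,rw}. The space $J^k(\R^n)$ of $k$-jets of real functions on $\R^n$ has coordinates $(x,u^k,\dots,u^0)$ with $u^j=(u_I)_{|I|=j}$. The jet $j^k_x(\varphi)$ has the coordinates $u_I=\partial_I\varphi(x)$. A curve is horizontal if
\begin{equation}\label{eqn:horizontal}
 \dot u_I=\sum_{l=1}^n u_{I+e_l}\,\dot x_l\qquad\text{for all } |I|<k.
\end{equation}
Its length is then the Euclidean length of $(x,u^k)$, and $d_c$ is the infimum of the lengths of the horizontal curves joining two points.

For $k=1$ we may replace $\R^n$ by any real Hilbert space $H\neq\{0\}$. The Heisenberg group $J^1(H)$ is the set $H\times H\times\R$ with the product
\begin{equation*}
 (q,p,z)\odot(q',p',z')=(q+q',\,p+p',\,z+z'+\ip{p}{q'}).
\end{equation*}
For $g=(q,p,z)$ we call $q$ the \emph{base point} of $g$, and we set
\begin{equation*}
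 \pi(g):=(q,p)\in H\oplus H,\qquad \ell_g(\eta):=z+\ip{p}{\eta-q}\quad(\eta\in H).
\end{equation*}
Thus $g$ is the $1$-jet of the affine function $\ell_g$ at $q$. Here and below $g'=(q',p',z')$, so that $g^{-1}\odot g'=(q'-q,\,p'-p,\,z'-\ell_g(q'))$.

\subsection*{Metric structures}

The length element of $d_0$ is given by $|\dot q|^2+|\dot p|^2+(\dot z-\ip{p}{\dot q})^2$, and a curve is horizontal if $\dot z=\ip{p}{\dot q}$. Both $d_0$ and $d_c$ are left-invariant and complete, $d_0\leq d_c$, and $\pi$ is $1$-Lipschitz. If $\ell_g=\ell_{g'}$ then $d_c(g,g')=|q-q'|$. Setting
\begin{equation*}
 \rho(g,g'):=\max\bigl\{|q'-q|,\ |p'-p|,\ |z'-\ell_g(q')|^{1/2}\bigr\},
\end{equation*}
we have, for every $H$,
\begin{equation}\label{eqn:gauge}
 \rho\leq d_c\leq6\rho.
\end{equation}
Indeed, a horizontal curve of length $s$ issuing from $0$ has $|q|,|p|\leq s$ and $|z|\leq s^2$. Conversely, one reaches $(q,p,z)$ from $0$ by a segment in $q$, a segment in $p$ and a square of side $|z|^{1/2}$. The same argument gives
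\begin{equation}\label{eqn:gauge0}
 \tfrac13\,d_0(0,g)\cdot\tfrac34\ \leq\ |\pi(g)|+\min\{|z|,|z|^{1/2}\}\ \leq\ 3\,d_0(0,g).
\end{equation}
From \eqref{eqn:gauge} we obtain
\begin{equation}\label{eqn:affine}
 |\ell_g(\eta)-\ell_{g'}(\eta)|\leq s^2+s\,|\eta-q'|\qquad\text{for all $\eta\in H$, if } d_c(g,g')\leq s.
\end{equation}

We also need an antisymmetric version of the vertical difference. Let
\begin{equation*}
 \sigma(g,g'):=z'-z-\tfrac12\ip{p+p'}{q'-q},\qquad \omega((q,p),(q',p')):=\ip{p}{q'}-\ip{q}{p'}.
\end{equation*}
Then $\sigma(g',g)=-\sigma(g,g')$ and $|\omega(\xi,\xi')|\leq|\xi||\xi'|$. Direct computation gives
\begin{gather}
 |\sigma(g,g')|\leq2\,d_c(g,g')^2,\qquad \rho(g,g')^2\leq|\sigma(g,g')|+|\pi(g)-\pi(g')|^2,\label{eqn:sigma}\\
 \sigma(g,g'')=\sigma(g,g')+\sigma(g',g'')+\tfrac12\,\omega\bigl(\pi(g')-\pi(g),\,\pi(g'')-\pi(g')\bigr).\label{eqn:cocycle}
\end{gather}

\section{Proof of the main results}\label{section:main}

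By completeness and by rescaling the domain, it suffices to extend $1$-Lipschitz maps defined on closed sets. Throughout this section $(X,d)$ is a metric space, $A\subset X$ is closed and non-empty, and $f:A\to(J^1(H),d_c)$ is $1$-Lipschitz, unless we say otherwise. We write
\begin{equation*}
 r(x):=\dist(x,A),
\end{equation*}
and we fix for each $x\in X$ a point $a(x)\in A$ with $d(x,a(x))\leq2r(x)$.

\subsection*{The main construction}

In the next statement, $U_x$ should be thought of as the sheet through $x$.

\begin{prop}\label{prop:lift}
Let $K\geq1$ and $0<\kappa\leq\frac12$. Let $\bar q:X\to H$ be a $K$-Lipschitz map such that $\bar q(a)$ is the base point of $f(a)$ for all $a\in A$. Suppose that for each $x\in X\setminus A$ we are given a set $U_x\subset X\setminus A$ containing $x$, such that:
\begin{enumerate}
\item[(a)] if $y\in U_x$, then $r(y)\leq2r(x)$ and $d_c\bigl(f(a(x)),f(a(y))\bigr)\leq Kr(x)$;
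\item[(b)] if $y\in U_x$, $|\bar q(y)-\bar q(x)|\leq\kappa r(x)$ and $d(x,x')\leq\kappa r(x)$, then $y\in U_{x'}$.
\end{enumerate}
Then $f$ has an extension $\bar f:X\to(J^1(H),d_c)$ whose Lipschitz constant is bounded in terms of $K$ and $\kappa$ alone.
\end{prop}

Put $M:=10^5K^2/\kappa^2$. To each $g\in J^1(H)$, with base point $q$, we attach the two paraboloids
\begin{equation*}
 P_g^{\pm}(\eta):=\ell_g(\eta)\pm M|\eta-q|^2.
\end{equation*}
A function on $H$ is called \emph{admissible} for a set $\mathcal G\subset J^1(H)$ if it is the sum of a continuous affine function and $-M|\cdot|^2$, and if it lies below $P_g^+$ for every $g\in\mathcal G$. The proof of the proposition uses two lemmas. The first is essentially contained in \cite{alm}.

\begin{lem}\label{lem:envelope}
Suppose that $\mathcal G$ is non-empty and has an admissible function. Let $F$ be the supremum of all admissible functions. Then for every $q\in H$ there is $g\in J^1(H)$ with base point $q$ such that $P_g^-\leq F\leq P_g^+$.
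\end{lem}

\begin{proof}
The function $G:=F+M|\cdot|^2$ is the supremum of the continuous affine functions which lie below all the functions $\psi=P_g^++M|\cdot|^2$, $g\in\mathcal G$. It is convex and locally bounded, hence continuous. Each $\psi$ is the sum of an affine function and $2M|\cdot|^2$. Therefore, for fixed $v\in H$,
\begin{equation*}
 \tfrac12\bigl(G(\eta+v)+G(\eta-v)\bigr)-2M|v|^2\leq\psi(\eta)\qquad\text{for all }\eta\in H.
\end{equation*}
The left side is a continuous convex function of $\eta$, so it is the supremum of its continuous affine minorants. Hence it is at most $G(\eta)$. This says that $G-2M|\cdot|^2$ is midpoint concave, and thus concave.

So $F+M|\cdot|^2$ is convex, $F-M|\cdot|^2$ is concave, and both are continuous. Their supporting affine functions at $q$ give $g=(q,p,F(q))$ and $g'=(q,p',F(q))$ with $P_g^-\leq F\leq P_{g'}^+$. Then $\ip{p-p'}{v}\leq2M|v|^2$ for all $v$, which forces $p=p'$.
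\end{proof}

\begin{lem}\label{lem:compatible}
If $P_g^-\leq P_{g'}^+$ and $P_{g'}^-\leq P_g^+$, then $\rho(g,g')\leq6M|q-q'|$.
\end{lem}

\begin{proof}
We have $|\ell_g(\eta)-\ell_{g'}(\eta)|\leq M(|\eta-q|^2+|\eta-q'|^2)$ for all $\eta$. Let $\delta:=|q-q'|$. Taking $\eta=q'$ gives $|z'-\ell_g(q')|\leq M\delta^2$. Taking $\eta=q'+v$ with $|v|=t>\delta$ then gives $|\ip{p-p'}{v}|\leq6Mt^2$. Hence $|p-p'|\leq6Mt$, and we let $t$ decrease to $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
For $x\notin A$ let $g_x=(\bar q(x),p_x,z_x)$ be the $1$-jet at $\bar q(x)$ of the affine function $\ell_{f(a(x))}$. Then
\begin{equation}\label{eqn:gx}
 d_c\bigl(g_x,f(a(x))\bigr)\leq2Kr(x),
\end{equation}
and, by (a),
\begin{equation}\label{eqn:gxgy}
 d_c(g_x,g_y)\leq s:=7Kr(x)\qquad\text{for all } y\in U_x.
\end{equation}

\emph{Step 1: definition of $\bar f$.} Let $\mathcal G_x:=\{g_y:y\in U_x\}$. By \eqref{eqn:affine} and \eqref{eqn:gxgy}, the function $P_{g_x}^--2s^2$ is admissible for $\mathcal G_x$. Let $F_x$ be the supremum of the functions admissible for $\mathcal G_x$. By Lemma~\ref{lem:envelope} there is a point $\bar f(x)=(\bar q(x),\bar p,\bar z)$ with
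\begin{equation}\label{eqn:def}
 P^-_{\bar f(x)}\leq F_x\leq P^+_{\bar f(x)}.
\end{equation}
In particular $P^-_{\bar f(x)}$ is admissible for $\mathcal G_x$. On $A$ we set $\bar f:=f$.

Since $P_{g_x}^--2s^2\leq F_x\leq P^+_{g_x}$, we have $z_x-2s^2\leq\bar z\leq z_x$. The inequality $P^-_{\bar f(x)}\leq P^+_{g_x}$ then yields $\ip{\bar p-p_x}{v}-2M|v|^2\leq2s^2$ for all $v\in H$. Hence
\begin{equation}\label{eqn:close}
 0\leq z_x-\bar z\leq2s^2,\qquad|\bar p-p_x|\leq4\sqrt M\,s.
\end{equation}
Together with \eqref{eqn:gauge} and \eqref{eqn:gx}, this shows that
\begin{equation}\label{eqn:close2}
 d_c\bigl(\bar f(x),f(a(x))\bigr)\leq C(K,\kappa)\,r(x)\qquad\text{for all } x\in X.
\end{equation}

\emph{Step 2: distant points.} Suppose that $d(x,x')>\frac{\kappa}{2K}\min\{r(x),r(x')\}$. Then $r(x)+r(x')\leq C(K,\kappa)\,d(x,x')$. Since $f$ is $1$-Lipschitz, \eqref{eqn:close2} and the triangle inequality give $d_c(\bar f(x),\bar f(x'))\leq C(K,\kappa)\,d(x,x')$, with a new constant.

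\emph{Step 3: nearby points.} Now suppose that $0<d(x,x')\leq\frac{\kappa}{2K}\min\{r(x),r(x')\}$. We claim that $P^-_{\bar f(x)}$ is admissible for $\mathcal G_{x'}$ as well.

Write $r':=r(x')$ and let $y\in U_{x'}$. If $|\bar q(y)-\bar q(x')|\leq\kappa r'$, then $y\in U_x$ by (b), and so $P^-_{\bar f(x)}\leq P^+_{g_y}$. Otherwise
\begin{equation}\label{eqn:far}
 |\bar q(y)-\bar q(x)|\geq\kappa r'/2.
\end{equation}
We have $r(x)\leq2r'$ and $d(a(x),a(x'))\leq7r'$, so $d_c(g_x,g_{x'})\leq13Kr'$ by \eqref{eqn:gx}. Applying \eqref{eqn:gxgy} at $x'$, we see that both $d_c(g_x,g_y)$ and $s=7Kr(x)$ are at most $S:=20Kr'$. Let $\eta\in H$ and $v:=\eta-\bar q(x)$. By \eqref{eqn:affine} and \eqref{eqn:close},
\begin{equation*}
 \ell_{\bar f(x)}(\eta)-\ell_{g_y}(\eta)\leq S^2+5\sqrt M\,S|v|\leq14S^2+\tfrac M2|v|^2.
\end{equation*}
Consequently
\begin{equation*}
 P^-_{\bar f(x)}(\eta)-P^+_{g_y}(\eta)\leq14S^2-\tfrac M2|v|^2-M|\eta-\bar q(y)|^2\leq14S^2-\tfrac M3|\bar q(y)-\bar q(x)|^2.
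\end{equation*}
By \eqref{eqn:far} the right side is at most $(5600K^2-M\kappa^2/12)\,r'^2$, which is negative. This proves the claim.

The claim and \eqref{eqn:def} give $P^-_{\bar f(x)}\leq F_{x'}\leq P^+_{\bar f(x')}$. The same holds with $x$ and $x'$ exchanged. By Lemma~\ref{lem:compatible} and \eqref{eqn:gauge},
\begin{equation*}
 d_c(\bar f(x),\bar f(x'))\leq36M|\bar q(x)-\bar q(x')|\leq36MK\,d(x,x').\qedhere
\end{equation*}
\end{proof}

\subsection*{Extension from Euclidean spaces}

To apply the proposition we need a perturbation which vanishes on $A$ and expands distances locally. We use Kashin's theorem in the following form, see \cite{kashin} or \cite[Chapter 6]{pisier}. For every integer $B\geq1$ there is $c>0$ such that, whenever $N\geq(1+1/B)m$, there is a linear isometric embedding $T:\R^m\to\R^N$ with
\begin{equation}\label{eqn:kashin}
 \|Tv\|_{\ell_1}\geq c\sqrt N\,|v|\qquad\text{for all } v\in\R^m.
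\end{equation}

\begin{lem}\label{lem:w-finite}
For every integer $B\geq1$ there are $C\geq1$ and $0<\kappa\leq\frac1{30}$ with the following property. If $X=\R^m$ and $n\geq(1+1/B)^3m+(B+1)^2$, then there is a $C$-Lipschitz map $w:\R^m\to\R^n$ which vanishes on $A$ and satisfies
\begin{equation*}
 |w(x)-w(y)|\geq2|x-y|\qquad\text{whenever } |x-y|\leq3\kappa r(x).
\end{equation*}
\end{lem}

\begin{proof}
All constants in this proof depend on $B$ only. The $B$-torus embeds smoothly in $\R^{B+1}$. Hence there are a bounded Lipschitz map $\gamma:\R^B\to\R^{B+1}$ and $c_1>0$ such that
\begin{equation}\label{eqn:gamma}
 |\gamma(t)-\gamma(t')|\geq|t-t'|\qquad\text{whenever }|t-t'|\leq c_1.
\end{equation}
Let $N$ be the least multiple of $B^2$ with $N\geq(1+1/B)m$, and let $T$ be as in \eqref{eqn:kashin}. Split the $N$ components of $T$ into blocks $T_{b,l}:\R^m\to\R^B$, where $b\in\Z/B\Z$ and $1\leq l\leq N/B^2$. With $D:=(B+1)N/B^2$, define
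\begin{equation*}
 \psi_b:\R^m\to\R^D,\qquad\psi_b(x):=N^{-1/2}\bigl(\gamma(\sqrt N\,T_{b,l}x)\bigr)_{l}.
\end{equation*}
These maps are bounded by $\sup|\gamma|$, and their Lipschitz constants are at most that of $\gamma$. Since $(B+1)D\leq n$, there are isometric embeddings $\iota_i:\R^D\to\R^n$, $i\in\Z/(B+1)\Z$, with mutually orthogonal ranges.

Let $\chi:\R\to[0,1]$ be a $4$-Lipschitz function which vanishes outside $(0,B+1)$ and equals $1$ on $[\frac14,B+\frac34]$. For $j\in\Z$ put $w_j:=0$ on $A$ and
\begin{equation*}
 w_j(x):=2^j\,\chi(\log_2r(x)-j)\;\iota_j\bigl(\psi_j(2^{-j}x)\bigr)\qquad(x\notin A),
\end{equation*}
where the index of $\iota$ is read modulo $B+1$ and that of $\psi$ modulo $B$. The function $t\mapsto2^j\chi(\log_2t-j)$ is $6$-Lipschitz and bounded by $2^j$, so the $w_j$ are uniformly Lipschitz. At each point at most $B+1$ of them are non-zero. Hence $w_0':=\sum_jw_j$ is Lipschitz with a constant depending only on $B$, and it vanishes on $A$.

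Set $\Lambda:=2\sqrt B/c$, and choose $\kappa\leq\frac1{30}$ such that $3\kappa\Lambda2^{B+1}\leq c_1$. Let $v:=y-x$ satisfy $0<|v|\leq3\kappa r(x)$. Then $|\log_2r(y)-\log_2r(x)|\leq\frac14$. There are $B$ consecutive integers $j$ with $\log_2r(x)-j\in[\frac12,B+\frac12]$. For each of them the cut-off in $w_j$ equals $1$ at both $x$ and $y$, and no other term with the same $\iota_j$ is non-zero at $x$ or $y$. These integers are distinct modulo $B+1$ and represent every class $b$ modulo $B$; write $j(b)$ for the one in the class $b$. Thus
\begin{equation}\label{eqn:w-lower}
 |w_0'(x)-w_0'(y)|^2\geq\sum_{b,l}\frac{4^{j(b)}}{N}\Bigl|\gamma\bigl(\sqrt N\,2^{-j(b)}T_{b,l}x\bigr)-\gamma\bigl(\sqrt N\,2^{-j(b)}T_{b,l}y\bigr)\Bigr|^2.
\end{equation}

Call a block good if $|T_{b,l}v|\leq\Lambda|v|/\sqrt N$. Since $2^{j(b)}\geq2^{-B-1}r(x)$, the choice of $\kappa$ allows us to apply \eqref{eqn:gamma} to each good block. Such a block therefore contributes at least $|T_{b,l}v|^2$ to \eqref{eqn:w-lower}. There are at most $N/\Lambda^2$ other blocks, and together they have at most $c^2N/4$ coordinates. By the Cauchy-Schwarz inequality these coordinates contribute at most $\frac c2\sqrt N|v|$ to $\|Tv\|_{\ell_1}$. By \eqref{eqn:kashin}, the coordinates in the good blocks have $\ell_1$-norm at least $\frac c2\sqrt N|v|$, and hence Euclidean norm at least $\frac c2|v|$. So $|w_0'(x)-w_0'(y)|\geq\frac c2|v|$, and $w:=\frac4cw_0'$ has the required properties.
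\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We begin with $d_c$. Choose $B$ with $(1+1/B)^3\leq1+\eps/2$. Only finitely many pairs $(m,n)$ with $n\geq(1+\eps)m$ violate the inequality $n\geq(1+1/B)^3m+(B+1)^2$, and these are covered by \eqref{eqn:wy}. For the other pairs, let $w$, $C$ and $\kappa$ be given by Lemma~\ref{lem:w-finite}.

By Kirszbraun's theorem, the base point component of $f$ has a $1$-Lipschitz extension $q_0:\R^m\to\R^n$. Put
\begin{equation*}
 \bar q:=q_0+w,\qquad U_x:=\{y\in\R^m:|y-x|\leq3\kappa r(x)\},\qquad K:=\max\{C+1,7\}.
\end{equation*}
For $y\in U_x$ we have $0<r(y)\leq2r(x)$ and $|a(x)-a(y)|\leq7r(x)$, which gives condition (a) of Proposition~\ref{prop:lift}. We also have $|\bar q(y)-\bar q(x)|\geq|y-x|$. Under the hypotheses of (b) it follows that $|y-x'|\leq2\kappa r(x)\leq3\kappa r(x')$, that is, $y\in U_{x'}$. So the proposition applies, and its constant depends only on $\eps$.

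Now let $f:A\to(J^1(\R^n),d_0)$ be $1$-Lipschitz. In the rest of the proof, constants depend only on $\eps$. Let $A'$ be a maximal $1$-separated subset of $A$. By \eqref{eqn:gauge} and \eqref{eqn:gauge0}, the restriction of $f$ to $A'$ is $18$-Lipschitz for $d_c$. By the first part it has an extension $g:\R^m\to J^1(\R^n)$ with bounded Lipschitz constant for $d_c$, hence for $d_0$.

The map $h:=g^{-1}\odot f$ is defined on $A$ and takes values in a Euclidean ball of $\R^{2n+1}$ of bounded radius. On such balls the group operations are Lipschitz, and $d_0$ is comparable to the Euclidean distance, with constants independent of $n$. Write $\gamma_{xy}:=g(x)^{-1}\odot g(y)$. For $x,y\in A$ with $|x-y|\leq1$, the identity
\begin{equation*}
 h(y)=\gamma_{xy}^{-1}\odot h(x)\odot\bigl(f(x)^{-1}\odot f(y)\bigr)
\end{equation*}
shows that $|h(x)-h(y)|\leq C'|x-y|$. For $|x-y|>1$ such a bound holds because $h$ is bounded. By Kirszbraun's theorem, followed by the projection onto the ball, $h$ has a bounded Lipschitz extension $\bar h$ to $\R^m$. The map $\bar f:=g\odot\bar h$ extends $f$, and
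\begin{equation*}
 \bar f(x)^{-1}\odot\bar f(y)=\bar h(x)^{-1}\odot\gamma_{xy}\odot\bar h(y).
\end{equation*}
Hence $d_0(\bar f(x),\bar f(y))\leq C''|x-y|$ when $|x-y|\leq1$, and then for all $x,y$ since $\R^m$ is geodesic.
\end{proof}

\subsection*{Extension from arbitrary metric spaces}

From now on $H=\ell_2$. In general no Lipschitz map from $X$ to $H$ expands distances locally. However, it is enough to separate those points at which the data differ. We first record these data in an approximate extension, obtained by a variant of McShane's formula.

\begin{lem}\label{lem:mcshane}
Let $\xi:X\to H\oplus H$ be a $1$-Lipschitz extension of $\pi\circ f$. Then $f$ has an extension $g:X\to J^1(H)$ with $\pi\circ g=\xi$ and
\begin{equation}\label{eqn:approx}
 |\sigma(g(x),g(y))|\leq100\,d(x,y)\bigl(r(x)+d(x,y)\bigr)\qquad\text{for all } x,y\in X.
\end{equation}
\end{lem}

\begin{proof}
Fix $x\in X$ and write $d_a:=d(x,a)$ for $a\in A$. Let $\phi_a(x)$ be the real number determined by
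\begin{equation*}
 \sigma\bigl(f(a),(\xi(x),z)\bigr)=z-\phi_a(x)+6d_a^2\qquad\text{for all } z\in\R.
\end{equation*}
For $a,b\in A$, it follows from \eqref{eqn:sigma} and \eqref{eqn:cocycle} that
\begin{equation*}
 \phi_a(x)-\phi_b(x)\geq6(d_a^2-d_b^2)-2(d_a+d_b)^2-\tfrac12(d_a+d_b)d_a\geq d_a^2-11d_b^2.
\end{equation*}
Hence $z(x):=\inf_a\phi_a(x)$ is finite, and the infimum does not change if we require $d_a\leq4r(x)$. If $x\in A$, it is attained at $a=x$. So $g(x):=(\xi(x),z(x))$ extends $f$.

By construction $\sigma(f(a),g(y))\leq6d(y,a)^2$ for all $a\in A$ and $y\in X$. Given $\theta>0$, there is $a\in A$ with $d_a\leq4r(x)$ and $\sigma(f(a),g(x))\geq6d_a^2-\theta$. With $\delta:=d(x,y)$, \eqref{eqn:cocycle} gives
\begin{equation*}
 \sigma(g(x),g(y))\leq6(d_a+\delta)^2-6d_a^2+\theta+\tfrac12d_a\delta\leq50\,\delta\,(r(x)+\delta)+\theta.
\end{equation*}
Let $\theta\to0$. Exchanging $x$ and $y$ and using $r(y)\leq r(x)+\delta$ gives the lower bound.
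\end{proof}

With $\xi$ and $g$ as in the lemma, we abbreviate $\sigma(x,y):=\sigma(g(x),g(y))$. For $x\notin A$ we define
\begin{equation*}
 \delta_x(y):=\max\Bigl\{|r(y)-r(x)|,\ |\xi(y)-\xi(x)|,\ \frac{|\sigma(x,y)|}{r(x)}\Bigr\},\qquad U_x:=\{y:\delta_x(y)\leq r(x)/4\}.
\end{equation*}

\begin{lem}\label{lem:w-infinite}
There is a map $w:X\to\ell_2$, with universally bounded Lipschitz constant, which vanishes on $A$ and satisfies $|w(x)-w(y)|\geq2\delta_x(y)$ for all $x\notin A$ and $y\in U_x$.
\end{lem}

\begin{proof}
For $g_1=(q,p,z)\in J^1(H)$ put $t:=z-\frac12\ip pq$ and $\zeta:=q+ip$, an element of the complexification of $H$. Define $t'$ and $\zeta'$ in the same way for $g_2$. If $(\cdot\,|\,\cdot)$ denotes the Hermitian product, antilinear in the first variable, then for $R>0$
\begin{equation*}
 \exp\Bigl(-\frac{|\zeta-\zeta'|^2}{4R^2}+\frac{i\sigma(g_1,g_2)}{R^2}\Bigr)=\exp\Bigl(-\frac{|\zeta|^2+4it}{4R^2}\Bigr)\exp\Bigl(\frac{(\zeta\,|\,\zeta')}{2R^2}\Bigr)\exp\Bigl(-\frac{|\zeta'|^2-4it'}{4R^2}\Bigr).
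\end{equation*}
By Schur's product theorem this is a positive definite kernel on $J^1(H)$, and so is its real part. It is continuous and $J^1(H)$ is separable. Composing the associated Hilbert space embedding with $g$, we get a map $\Psi_R$ from $X$ to the unit sphere of $\ell_2$ with
\begin{equation*}
 |\Psi_R(x)-\Psi_R(y)|^2=2-2e^{-\alpha}\cos\beta,\qquad\alpha:=\frac{|\xi(x)-\xi(y)|^2}{4R^2},\quad\beta:=\frac{\sigma(x,y)}{R^2}.
\end{equation*}
This quantity is at most $2\alpha+\beta^2$. If $\alpha\leq1$ and $|\beta|\leq1$, it is at least a universal multiple of $\alpha+\beta^2$.

Fix a Lipschitz function $\chi:\R\to[0,1]$ which equals $1$ on $[\frac12,4]$ and vanishes outside $(\frac14,8)$. For $R\in2^{\Z}$ let
\begin{equation*}
 w_R(x):=R\,\chi(r(x)/R)\,\Psi_R(x).
\end{equation*}
If $r(x)\leq8R$, then $R|\Psi_R(x)-\Psi_R(y)|\leq C\,d(x,y)$ with $C$ universal. This follows from \eqref{eqn:approx} when $d(x,y)\leq R$, and it is trivial otherwise. Hence the maps $w_R$ are uniformly Lipschitz. At each point at most five of them are non-zero. Therefore
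\begin{equation*}
 w':=\bigl(r,(w_R)_{R\in2^{\Z}}\bigr)
\end{equation*}
has universally bounded Lipschitz constant and vanishes on $A$. It takes values in a separable Hilbert space, which we identify with $\ell_2$.

Let $y\in U_x$ and choose $R\in2^{\Z}$ with $R\leq r(x)<2R$. The cut-off in $w_R$ equals $1$ at $x$ and at $y$, and $\alpha\leq1$, $|\beta|\leq1$. The components $r$ and $w_R$ thus give $|w'(x)-w'(y)|\geq c\,\delta_x(y)$ with $c>0$ universal. Take $w:=\frac2cw'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
We may assume that $L=1$. Let $\xi=(q_0,p_0)$ be a $1$-Lipschitz extension of $\pi\circ f$, and let $g$, $U_x$ and $w$ be as above. The map $\bar q:=q_0+w$ has universally bounded Lipschitz constant, and
\begin{equation}\label{eqn:expand}
 |\bar q(y)-\bar q(x)|\geq\delta_x(y)\qquad\text{for all } y\in U_x.
\end{equation}
We check the hypotheses of Proposition~\ref{prop:lift}.

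Let $y\in U_x$. Then $0<r(y)\leq2r(x)$, and $d_c(g(x),g(y))\leq6r(x)$ by \eqref{eqn:gauge} and \eqref{eqn:sigma}. By \eqref{eqn:approx}, the distance $d_c(g(x),f(a(x)))$ is at most a universal multiple of $r(x)$, and likewise for $y$. So (a) holds with a universal $K$.

For (b), take $\kappa:=10^{-3}$ and let $x,x',y$ be as in its hypotheses. By \eqref{eqn:expand} we have $\delta_x(y)\leq\kappa r(x)$. Hence $|r(y)-r(x')|$ and $|\xi(y)-\xi(x')|$ are at most $2\kappa r(x)$. By \eqref{eqn:cocycle} and \eqref{eqn:approx},
\begin{equation*}
 |\sigma(x',y)|\leq|\sigma(x,x')|+|\sigma(x,y)|+\tfrac12\kappa^2r(x)^2\leq202\,\kappa\,r(x)^2.
\end{equation*}
Since $r(x')\geq(1-\kappa)r(x)$, it follows that $y\in U_{x'}$. The proposition now gives the first assertion of the theorem.

As $\pi$ is $1$-Lipschitz, the upper bound for $e(X,(J^1(\ell_2),d_c))$ follows. The lower bound holds because $q\mapsto(q,0,0)$ is an isometric embedding of $\ell_2$ onto a $1$-Lipschitz retract of $J^1(\ell_2)$.
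\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
By Theorem~\ref{thm:infinite} it suffices to treat Hilbert space valued maps. Then (1) is Kirszbraun's theorem, (2) is proved in \cite{npss}, and (3) is proved in \cite{jl}.

For (4) we use Ball's theorem \cite{ball}. It states that $e(X,\ell_2)\leq C\sqrt\Gamma$, with $C$ universal, provided that
\begin{equation}\label{eqn:markov}
 \E\,d(g_0,g_T)^2\leq\Gamma\,T\;\E\,d(g_0,g_1)^2\qquad\text{for all } T\geq1
\end{equation}
whenever $g_s=g(Z_s)$ is the image in $X$ of a stationary reversible Markov chain $(Z_s)$ with finitely many states. We verify \eqref{eqn:markov} in any Heisenberg group, with $\Gamma$ universal, using the martingale decomposition of \cite{npss}. Below, $\lesssim$ denotes inequality up to a universal factor.

Normalize so that $\E\,d_c(g_0,g_1)^2=1$. Let $\xi_s:=\pi(g_s)$, $\Delta_s:=\xi_{s+1}-\xi_s$ and $b_s:=\E[\Delta_s\mid Z_s]$. Put
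\begin{equation*}
 D_s:=\Delta_s-b_s,\qquad D_s':=-\Delta_s-b_{s+1}.
\end{equation*}
The $D_s$ are martingale differences. By reversibility, the $D'_s$ are martingale differences for the reversed chain. All these variables have $L_2$-norm at most $1$, and $2\Delta_s=D_s-D_s'+b_s-b_{s+1}$. Summing over $s$ and using Doob's inequality, we obtain
\begin{equation}\label{eqn:doob}
 \E\max_{s\leq T}|\xi_s-\xi_0|^2\lesssim T.
\end{equation}
With all sums running over $0\leq s<T$, \eqref{eqn:cocycle} gives
\begin{equation*}
 \sigma(g_0,g_T)=\sum\sigma(g_s,g_{s+1})+\tfrac12\sum\omega(\xi_s-\xi_0,\Delta_s).
\end{equation*}
The first sum has $L_1$-norm at most $2T$. For the second, summation by parts yields
\begin{multline*}
 2\sum\omega(\xi_s-\xi_0,\Delta_s)=\sum\omega(\xi_s-\xi_0,D_s)-\sum\omega(\xi_{s+1}-\xi_T,D_s')\\
 -\omega\Bigl(\xi_T-\xi_0,\ b_T+\sum D_s'\Bigr).
\end{multline*}
The first term on the right is a real martingale. By Davis's inequality \cite{davis} and \eqref{eqn:doob}, its $L_1$-norm is
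\begin{equation*}
 \lesssim\E\Bigl[\max_{s\leq T}|\xi_s-\xi_0|\,\Bigl(\sum|D_s|^2\Bigr)^{1/2}\Bigr]\lesssim T.
\end{equation*}
The second term is a martingale for the reversed chain and obeys the same bound. So does the third, by the Cauchy-Schwarz inequality. Hence $\E|\sigma(g_0,g_T)|\lesssim T$. Now \eqref{eqn:markov} follows from \eqref{eqn:doob}, \eqref{eqn:sigma} and \eqref{eqn:gauge}.
\end{proof}

\section{Lower bounds for extension constants}\label{section:lower}

For $k\geq2$ the second layer of $J^k(\R^n)$ has large dimension, and a single point of the first layer cannot move all of its coordinates quickly at the same time. We turn this into a lower bound by means of the divergence theorem, in the spirit of the calibration argument of \cite{rw}.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $n>m$. For $x\in\R^n$ write $x':=(x_1,\dots,x_m)$, and put $I_i:=(k-2)e_n+e_i$ for $1\leq i\leq m$. For $a\in\R^m$ define
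\begin{equation*}
 P_a(x):=\ip{a}{x'}\,\frac{x_n^{k-2}}{(k-2)!},\qquad f(a):=j^k_0(P_a).
\end{equation*}
The only coordinates of $f(a)$ which can be non-zero are $u_{I_i}=a_i$.

We first show that
\begin{equation}\label{eqn:holder}
 d_c(f(a),f(b))\leq C_k|a-b|^{1/2}.
\end{equation}
Adding the jet of a fixed polynomial of degree at most $k$ is an isometry of $J^k(\R^n)$, so we may assume that $b=0$ and $a\neq0$. Fix a smooth function $\varphi_1$ which vanishes near $0$ and equals $t^{k-2}/(k-2)!$ near $1$. Let $s:=|a|^{1/2}$ and $\varphi(t):=s^{k-2}\varphi_1(t/s)$. Follow the $k$-jet of the function $\ip{a}{x'}\varphi(x_n)$ along the $x_n$-axis from $0$ to $se_n$, and then follow the $k$-jet of $P_a$ back to $0$. This is a horizontal curve from $f(0)$ to $f(a)$. Its speed is at most $1+|a|\sup_{[0,s]}|\varphi^{(k)}|=1+\sup_{[0,1]}|\varphi_1^{(k)}|$, which proves \eqref{eqn:holder}.

Let $A$ be a maximal $1$-separated subset of $\R^m$. By \eqref{eqn:holder}, $f|_A$ is $C_k$-Lipschitz. Suppose that $\bar f:\R^m\to(J^k(\R^n),d_c)$ is an $L$-Lipschitz extension of $f|_A$. We denote the coordinates of $\bar f$ by $x_l$ and $u_I$, and we set $h:=(u_{I_1},\dots,u_{I_m}):\R^m\to\R^m$.

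Every $y\in\R^m$ lies within distance $1$ of some $a\in A$. Since $u^k$ vanishes on $A$, it follows that $|u^k|\leq L$ on $\R^m$. The restrictions of $\bar f$ to lines are Lipschitz curves, so they satisfy \eqref{eqn:horizontal} almost everywhere. Hence $h$ is Lipschitz and $|h_i(y)-a_i|\leq L^2$. In particular $h(y)-y$ is bounded. By the divergence theorem, the average of $\operatorname{div}h$ over $[-R,R]^m$ tends to $m$ as $R\to\infty$.

On the other hand, by \eqref{eqn:horizontal} we have almost everywhere
\begin{equation*}
 \operatorname{div}h=\sum_{i=1}^m\sum_{l=1}^nu_{I_i+e_l}\,\partial_ix_l\leq\Bigl(\sum_{i,l}u_{I_i+e_l}^2\Bigr)^{1/2}\Bigl(\sum_i|\partial_ix|^2\Bigr)^{1/2}\leq\sqrt2\,L\cdot\sqrt m\,L,
\end{equation*}
because a given multi-index equals $I_i+e_l$ for at most two pairs $(i,l)$. Thus $L\geq(m/2)^{1/4}$, and the theorem follows with $c_k=2^{-1/4}/C_k$.
\end{proof}

\end{document}
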